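# A short proof of the Canary–Minsky–Taylor theorem on books of I-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canary, Minsky and Taylor determined which compact 3-manifolds carry hyperbolic structures with bottom of the spectrum arbitrarily close to 1. We give a short proof of their theorem in full generality, together with its Hausdorff dimension form. Compactness of univalent functions replaces Thurston's relative compactness theorem, and one cutoff inequality replaces their dimension estimates. The resulting gap depends only on the Euler characteristic of the boundary.

## 1. The theorem

Let $M$ be a compact, connected, orientable 3-manifold whose interior admits a complete hyperbolic metric. A *structure on $M$* is a complete hyperbolic manifold $N=\mathbb H^3/\Gamma$ homeomorphic to $\operatorname{int}M$. Write $\lambda_0(N)$ for the bottom of its spectrum, and $d(N)$ for the Hausdorff dimension of the limit set $L_\Gamma$. Set
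$$\Lambda(M)=\sup_N\lambda_0(N),\qquad D(M)=\inf_N d(N).$$

The manifold $M$ is obtained by attaching 1-handles to its *incompressible core*, whose components $M_i$ have incompressible boundary. The core of a handlebody is a ball; otherwise no $M_i$ is a ball.

A manifold with incompressible boundary is a *generalized book of I-bundles*, or simply a *book*, if disjoint essential annuli cut it into solid tori, thickened tori, and $I$-bundles that meet its boundary in their $\partial I$-bundles. The ball counts as a book.

**Theorem** (Canary–Minsky–Taylor [CMT]).

1. *If every $M_i$ is a book, then $\Lambda(M)=1$. Otherwise $\Lambda(M)<1$.*
2. *Suppose $M$ is not a handlebody or a thickened torus. If every $M_i$ is a book, then $D(M)=1$. Otherwise $D(M)>1$.*

**Previous work.** Individual groups with $d\le1$ were classified in work of Bowen [Bo], Sullivan, Braam, Canary–Taylor [CT] and Bishop–Jones [BJ]. The difficulty in the theorem is uniformity over all structures.

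The only complete proof I know is that of [CMT]. Its gap rests on Thurston's relative compactness theorem, an unmarked refinement proved with pleated surfaces, Bonahon's tameness theorem for the limit, the classification just mentioned, and Johannson's theorem on homotopy equivalences. Books are treated by a discreteness argument and an explicit covering of the limit set. Handles are treated by two theorems of Patterson.

Mackay's theorem on conformal dimension [Ma] gives the gap for convex cocompact acylindrical structures. Storm [St] proved the analogue for convex core volume. For recent work on which structure minimizes $d$, see [DSV].

**What is new.** The proof below uses none of the steps just listed from [CMT]. It uses only the standard facts in §2 and two arguments.

- For books and handles, we glue essentially the same structures as [CMT] from two widely overlapping charts. Completeness is then immediate, and a cutoff function bounds $\lambda_0$ (§4).
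- If $M$ is not a book, some boundary geodesic of bounded length has holonomy preserving only one component of the domain of discontinuity. But as $d\to1$, the limit set seen from that geodesic tends to a round circle, and the holonomy must also preserve a component on the other side (§§5–6).

The second argument takes no limit of representations of $\pi_1M$, so $M$ may vary. This gives a uniform gap (Theorem 8), which I have not found in the literature.

## 2. Standard facts

For any Riemannian manifold $U$, let $\lambda_0(U)$ be the infimum of $\int|\nabla\phi|^2/\int\phi^2$ over compactly supported Lipschitz functions. It does not decrease on passing to open subsets or covers, and $\lambda_0(\mathbb H^3)=1$.

A measure $\mu$ on a compact $\Gamma$-invariant subset of $\mathbb C$ is *$\alpha$-conformal* if $\mu(\gamma E)=\int_E|\gamma'|^\alpha d\mu$ for all $\gamma\in\Gamma$ and Borel sets $E$. Let $N=\mathbb H^3/\Gamma$ be a structure on $M$, with domain of discontinuity $\Omega$ and $d=d(N)$.

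**(A) Dimension and spectrum** [S2, S3, Ca, BJ]. We have $\lambda_0(N)=1$ if $d\le1$, and $\lambda_0(N)=d(2-d)$ if $d\ge1$. If $\lambda_0(N)>0$, then $N$ is geometrically finite of infinite volume. If $\Gamma$ is also nonelementary, then $d$ is its critical exponent and $L_\Gamma$ carries a $d$-conformal probability measure.

**(B) Geometrically finite manifolds** [Mo, EM, Ca]. Let $N$ be geometrically finite of infinite volume. Finitely generated subgroups of $\Gamma$ are geometrically finite. Also $(\mathbb H^3\cup\Omega)/\Gamma\cong M\setminus P$, where $P\subset\partial M$ consists of incompressible annuli and tori.

Suppose further that $\partial M$ is incompressible and $\chi(\partial M)<0$. Then the components of $\Omega$ are simply connected, so $L_\Gamma$ is a continuum and $d\ge1$. Let $C$ be the convex core. Both $\Omega/\Gamma$ and $\partial C$ are incompressible complete hyperbolic surfaces of area $2\pi|\chi(\partial M)|$. (If $C$ is a surface, $\partial C$ means its two sides.) For a universal constant $K_0$,
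$$\lambda_0(N)\operatorname{vol}(C)\le K_0|\chi(\partial M)|.\tag{1}$$
This inequality of Canary amounts to the divergence theorem on $C$ for the bounded field $\nabla\log\phi$, where $\phi$ is a positive $\lambda_0$-eigenfunction.

**(C) Topology** [JS, Jo, MMS]. The manifold $M$ is irreducible, and its incompressible tori are boundary parallel. Compact cores of a hyperbolic 3-manifold are unique up to homeomorphism.

If $\partial M$ is incompressible, $M$ has a *characteristic submanifold* $\Sigma$. Its components are $I$-bundles meeting $\partial M$ in their $\partial I$-bundles, and Seifert spaces meeting $\partial M$ in annuli and tori. Its frontier is essential. Every essential map of an annulus into $(M,\partial M)$ is homotopic, as a map of pairs, into $\Sigma$.

We also use the collar lemma and Bers' bounded pants decompositions [Bu], and the classical theorems of Koebe and Fatou–Riesz [Po].

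## 3. Pages

In this section $\partial M$ is incompressible and $\chi(\partial M)<0$. A *page* is an $I$-bundle in $M$ over a compact connected surface of negative Euler characteristic, which meets $\partial M$ in its $\partial I$-bundle and whose frontier consists of essential annuli.

**Lemma 1.** *$M$ is a book if and only if there is a disjoint union $W$ of pages such that $\partial M\setminus W$ consists of annuli and tori. In that case the closure $B$ of each component of $M\setminus W$ is a solid torus, or a thickened torus with one end in $\partial M$.*

*Proof.* Given a book, let $W$ consist of its $I$-bundle pieces of negative Euler characteristic, shrunk slightly away from the cutting annuli.

Conversely, let $W$ be as stated. Each $B$ is irreducible, $\pi_1$-injective, and bounded by tori. If $\partial B$ is compressible, $B$ is a solid torus. Otherwise take a component of $\partial B$ that meets $W$, and push it slightly into $B$. By (C) it cobounds a product with a component of $\partial M$. This product contains no page, since pages carry nonabelian groups. So it is all of $B$ except a collar. ∎

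## 4. Structures with large $\lambda_0$

The next lemma is the usual IMS localization [CFKS, §3.1].

**Lemma 2.** *Let $Z\subset V\subset N$, with $Z$ closed, $V$ open and $\operatorname{dist}(Z,N\setminus V)\ge R$. Then*
$$\lambda_0(N)\ge\min\{\lambda_0(N\setminus Z),\lambda_0(V)\}-4/R^2 .$$

*Proof.* Choose a $(2/R)$-Lipschitz function $\theta$ equal to $0$ near $Z$ and to $\pi/2$ near $N\setminus V$. For a test function $\phi$, the functions $\phi_1=\phi\sin\theta$ and $\phi_2=\phi\cos\theta$ are supported in $N\setminus Z$ and $V$ respectively. Now integrate
$$\phi^2=\phi_1^2+\phi_2^2,\qquad |\nabla\phi|^2=|\nabla\phi_1|^2+|\nabla\phi_2|^2-\phi^2|\nabla\theta|^2.\qquad∎$$

In both applications, $N\setminus Z$ and $V$ are cut out of complete hyperbolic models. Every $R/2$-ball of $N$ is then a ball in one of the models, so $N$ is complete.

**Proposition 3.** $\Lambda(M)=\min_i\Lambda(M_i)$.

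*Proof.* Let $N$ be a structure on $M$ with $\lambda_0(N)>0$. Its cover with group $\pi_1M_i$ is geometrically finite and has $M_i$ as a compact core, so it is a structure on $M_i$. Hence $\Lambda(M)\le\Lambda(M_i)$.

Conversely, let $0<\lambda<\min_i\Lambda(M_i)$. Let $N'$ be a disjoint union of structures on the $M_i$ with $\lambda_0>\lambda$. These are geometrically finite. By (C), a handle can be attached to a boundary torus of $M_i$ only if $M_i$ is a thickened torus whose other end carries no handle. In that case put the cusp at the other end. All attaching discs can now be isotoped into the conformal boundary of $N'$.

At these discs choose disjoint embedded open half-spaces $H_j\subset N'$. Choose smaller open half-spaces $H_j'\subset H_j$ at distance $R$ from $\partial H_j$. Delete the $H_j'$ and glue the resulting boundary planes isometrically in pairs, as the handles prescribe. The result $N$ is homeomorphic to $\operatorname{int}M$.

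Let $Z$ be the union of the glued planes, and let $V$ be the image of $\bigcup_j(H_j\setminus H_j')$. Then $N\setminus Z$ embeds in $N'$, and each component of $V$ is the region between two planes in $\mathbb H^3$. By Lemma 2, $\lambda_0(N)\ge\lambda-4/R^2$. Let $R\to\infty$. ∎

**Proposition 4.** *If $M$ is a book with $\chi(\partial M)<0$, then $\Lambda(M)=1$.*

*Proof.* Take $W$ as in Lemma 1, and let $\ell>0$ be small.

*Models for the complementary pieces.* For a piece $B$ with $m$ frontier annuli, we define an elementary hyperbolic manifold $E_B$, cut by *walls* into $m$ *sectors*. In each sector, $t$ denotes signed distance from its plane of symmetry, and $(s,x)$ are coordinates on that plane, with $x\in\mathbb R/\ell\mathbb Z$.

Suppose $B$ is a solid torus. Together with its annuli, it is the mapping torus of a rotation by $2\pi p/q$ of a disc with $mq$ marked boundary arcs, where $\gcd(p,q)=1$. The annuli are essential, so $mq\ge2$. Let $E_B$ be the quotient of $\mathbb H^3$ by the screw motion with translation $\ell/q$ and angle $2\pi p/q$. The walls are the images of $mq$ equally spaced closed half-planes bounded by the axis. Each sector is
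$$\{\sinh s>\cot(\pi/mq)\,|\tanh t|\},\quad\text{with metric }\cosh^2t\,(ds^2+\cosh^2s\,dx^2)+dt^2 .$$

Suppose $B$ is a thickened torus. Let $E_B=\mathbb H^3/\langle z+\ell,\ z+2mi\rangle$. The walls are the vertical planes on which $\operatorname{Im}z$ is an odd integer. Each sector is
$$\{e^s>|\tanh t|\},\quad\text{with metric }\cosh^2t\,(ds^2+e^{2s}dx^2)+dt^2 .$$

In either case the walls lie in $\{s\le s_0\}$, with $s_0$ independent of $\ell$. Put $s_1=\log(1/\ell)>s_0$. Deleting $\{s>s_1\}$ from every sector removes one half-plane per marked arc from each cross-section $x=\text{const}$. What remains is a copy of $B\setminus\partial M$, with frontier annuli $\{s=s_1\}$.

*Model for the pages.* Give the base $F$ of $W$ a hyperbolic metric $g_F$, with geodesic boundary of length $\ell$ at the solid tori and cusps at the thickened tori. For small $\ell$, the collar lemma gives disjoint collars $\{s\le s_1\}$, with metrics $ds^2+\cosh^2s\,dx^2$ and $ds^2+e^{2s}dx^2$ respectively.

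Let $X\to F$ be the line bundle associated with $W$, with metric $\cosh^2t\,g_F+dt^2$. Adding funnels to $F$ embeds each component of $X$ in a complete hyperbolic manifold whose limit set lies in a circle.

*Gluing.* Delete $\{s<s_1\}$ from $X$ and $\{s>s_1\}$ from the $E_B$. Glue along the annuli $\{s=s_1\}$ by maps $(x,t)\mapsto(\pm x,\pm t)$. These maps represent all four mapping classes of an annulus, so we can arrange that the result $N$ is homeomorphic to $\operatorname{int}M$. The metrics agree near the annuli, so $N$ is hyperbolic.

Let $Z$ be the union of the walls, and let $V=\{s<s_1\}$. Then $V$ embeds in $\bigsqcup E_B$, and the coordinates embed $N\setminus Z$ in $X$. All the complete models have $\lambda_0=1$ by (A). Since $\operatorname{dist}(Z,N\setminus V)\ge s_1-s_0$, Lemma 2 gives
$$\lambda_0(N)\ge1-4/(s_1-s_0)^2,$$
which tends to $1$ as $\ell\to0$. ∎

## 5. Rigidity in dimension one

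Let $\mathbb D$ be the unit disc, and let $\mathbb D^*=\{|z|>1\}\cup\{\infty\}$, with its hyperbolic metric. The univalent maps $f(z)=z+O(1/z)$ on $\mathbb D^*$ form a compact family $\mathcal S$. By Koebe's theorems, every $\xi\notin f(\mathbb D^*)$ satisfies
$$|\xi|\le2,\qquad \frac{(|z|-1)^2}{|z|}\le|f(z)-\xi|\le\frac{(|z|+1)^2}{|z|}.\tag{2}$$
A *lattice* is a torsion-free Fuchsian group $G$ such that $\mathbb D^*/G$ has finite area.

The next lemma is a form of Bowen's rigidity theorem. We prove it using Nayatani's metric [Na] and the rectifiability idea of [Bo, S1].

**Lemma 5.** *Let $f\in\mathcal S$, and let $G$ be a lattice such that $H=fGf^{-1}$ consists of Möbius maps. Suppose $\mathbb C\setminus f(\mathbb D^*)$ carries a probability measure $\mu$ that is 1-conformal for $H$. Then $f=\mathrm{id}$ and $\operatorname{supp}\mu=S^1$.*

*Proof.* Put $\sigma(w)=\int|w-\xi|^{-2}d\mu(\xi)$. The identity $|hw-h\xi|^2=|h'(w)||h'(\xi)||w-\xi|^2$ shows that the metric $\sigma|dw|$ is $H$-invariant. Therefore
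$$u(z)=(|z|^2-1)\,|f'(z)|\,\sigma(f(z)),\qquad u(\infty)=1,$$
is a positive smooth function on $\mathbb D^*/G$.

*Step 1: $u\ge a$ for some $a>0$.* Only the cusps need checking. At a cusp, use an upper half-plane coordinate $z=x+iy$ in which $f(z+1)=h(f(z))$ with $h\in H$. The element $h$ is not elliptic, since it acts freely and discontinuously on the image of $f$. It is not loxodromic, since $f$ would then embed an annulus of infinite modulus essentially in a torus. So after a Möbius change $T$ of the target coordinate, $h(w)=w+1$.

Now $e^{2\pi if}$ is a univalent function of $e^{2\pi iz}$ on the punctured disc, with winding number one. It therefore extends with a simple zero. Hence $f(z)=z+O(1)$ and $f'\to1$ as $y\to\infty$.

In the new coordinate, the part of $\mu$ away from the fixed point of $h$ becomes the $\mathbb Z$-invariant measure $\nu=T_*(|T'|\mu)$ on $\mathbb C$. It is nonzero, since otherwise $H\cong G$ would fix a point and be solvable. Take a set $E$ of diameter less than $1$ with $\nu(E)>0$. For large $\operatorname{Im}w$,
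$$\sigma(w)\ge\int_E\sum_{n\in\mathbb Z}\frac{d\nu(\xi)}{|w-\xi-n|^{2}}\ge\frac{\text{const}}{\operatorname{Im}w}.$$
So $u=2y|f'|\,\sigma\circ f$ is bounded below in the cusp. We now return to the original coordinates.

*Step 2: $f'$ lies in the Hardy space $H^1$.* Let $I(t)=\int_0^{2\pi}|f'(te^{i\theta})|\,d\theta$, which increases as $t\downarrow1$. For $1<r<2$ put $A_r=\{r<|z|<2\}$. By Step 1 and (2),
$$a\int_r^2\frac{I(t)\,t\,dt}{t^2-1}\le\iint_{A_r}|f'|^2\,\sigma\circ f\,dA=\int\!\!\iint_{f(A_r)}\frac{dA(w)}{|w-\xi|^2}\,d\mu(\xi)\le2\pi\log\frac9{(r-1)^2}.$$
If $I$ were unbounded, the left side would grow faster than any multiple of $\log\frac1{r-1}$. So $I$ is bounded.

*Step 3: $f=\mathrm{id}$.* By Fatou–Riesz, $f'$ has a finite nonzero nontangential limit at almost every $\zeta\in S^1$. Choose such a $\zeta$ that is not a parabolic fixed point. Since $G$ is a lattice, every $G$-orbit accumulates nontangentially at $\zeta$.

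Let $Sf$ be the Schwarzian derivative. By Cauchy's estimates, $(|z|^2-1)^2|Sf(z)|$ tends to $0$ nontangentially at $\zeta$. This function is $G$-invariant, so it vanishes identically. Thus $f$ is Möbius, and the normalization gives $f=\mathrm{id}$.

*Step 4: the support.* Now $\mu$ lives on $\overline{\mathbb D}$, and
$$u(z)=\int\left(\operatorname{Re}\frac{z+\xi}{z-\xi}-\frac{1-|\xi|^2}{|z-\xi|^2}\right)d\mu(\xi).$$
This is superharmonic, and strictly so if $\mu(\mathbb D)>0$. But a positive superharmonic function on a finitely punctured closed surface is constant. So $\operatorname{supp}\mu$ is a nonempty closed $G$-invariant subset of $S^1$, and hence equals $S^1$. ∎

## 6. The gap

Fix $k$. In this section $\partial M$ is incompressible, $-k\le\chi(\partial M)<0$, and $N=\mathbb H^3/\Gamma$ is a structure with $\lambda_0(N)\ge\frac12$. In particular (B) applies.

**Lemma 6.** *There is $\rho=\rho(k)$ such that every point of the convex hull of $L_\Gamma$ is moved at most $\rho$ by some nontrivial element of $\Gamma$.*

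*Proof.* Suppose the ball of radius $2r$ about $x\in C$ is embedded in $N$. If the $r$-ball about $x$ lies in $C$, then (1) bounds $r$. Otherwise some $y\in\partial C$ is the centre of an embedded $r$-ball. Since $\partial C$ is incompressible, its intrinsic $r$-disc about $y$ is embedded. That disc has area at most $2\pi k$, which again bounds $r$. ∎

**Lemma 7.** *There is $b=b(k)$ with the following property. If $M$ is not a book, then $\Omega/\Gamma$ contains a figure-eight geodesic $c$ of length at most $b$ whose holonomy preserves only one component of $\Omega$.*

*Proof.* Take a Bers pants decomposition of $\Omega/\Gamma$, and a figure-eight geodesic $c_j$ in each pair of pants. Their lengths are bounded in terms of $k$.

Let $W$ be the union of the components of $\Sigma$ that are pages. By Lemma 1, some component $Y$ of $\partial M\setminus W$ has $\chi(Y)<0$. Give the non-toral part of $\partial M$ an auxiliary hyperbolic metric, and straighten $\partial Y$ and the $c_j$. The complement of $\bigcup c_j$ in this surface consists of annuli, so it cannot contain a figure-eight geodesic of $Y$. Hence some $c=c_j$ meets the interior of $Y$.

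This curve is not homotopic in $\partial M$ into $W$. Being a figure-eight, it is not homotopic into an annulus either. By (C), it is not an end of an essential singular annulus.

Let $h\in\Gamma$ translate a lift of $c$ in a component $\Omega_0$, and suppose $h$ preserves another component $\Omega_1$. An $h$-invariant strip from $\Omega_0$ to $\Omega_1$ projects to a singular annulus with end $c$. This annulus is inessential, so $\Omega_0$ and $\Omega_1$ lie in the same boundary plane of $\widetilde M$. The lifts of $P$ divide that plane in the pattern of a tree. The element $h$ fixes two vertices of this tree, hence an edge. Then $c$ is homotopic into an annulus of $P$, a contradiction. ∎

**Theorem 8.** *For every $k$ there is $\varepsilon_k>0$ with the following property. If $M$ has incompressible boundary, $-k\le\chi(\partial M)<0$, and $M$ is not a book, then $\Lambda(M)\le1-\varepsilon_k$.*

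*Proof.* Otherwise there are structures $N_n=\mathbb H^3/\Gamma_n$ on such manifolds with $\lambda_0(N_n)\to1$. By (A) and (B), $d_n=d(N_n)\to1$. Let $c_n$ be the geodesic given by Lemma 7.

*Step 1: normalize.* Fix $\eta>0$ below the two-dimensional Margulis constant. The thin part of a surface consists of annuli, so $c_n$ has a point through which every essential loop has length at least $\eta$. Let $f_n:\mathbb D^*\to\Omega_n$ be a Riemann map onto a component of the domain of discontinuity, sending $\infty$ to a lift of that point. Conjugate $\Gamma_n$ so that $f_n\in\mathcal S$.

The lattice $G_n=f_n^{-1}\operatorname{Stab}(\Omega_n)f_n$ has coarea at most $2\pi k$. Some $g_n\in G_n$ representing $c_n$ moves $\infty$ at most $b$. By Lemma 7,
$$h_n=f_ng_nf_n^{-1}\ \text{ preserves no component other than }\Omega_n.\tag{3}$$

Let $\mu_n$ be a $d_n$-conformal probability measure on $L_{\Gamma_n}\subset\{|w|\le2\}$. Pass to a subsequence such that:

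- $f_n\to f\in\mathcal S$ and $g_n\to g$;
- $L_{\Gamma_n}\to K$ in the Hausdorff topology, and $\mu_n\to\mu$ weakly;
- $G_n\to G$ and $\Gamma_n\to\Gamma_\infty$ geometrically, that is, as closed subsets of $\mathrm{PSL}_2(\mathbb C)$.

*Step 2: identify the limit.* Let $U$ be the open hyperbolic $\eta$-disc about $\infty$ in $\mathbb D^*$. No nontrivial element of $G_n$ sends $\infty$ into $U$. Hence no nontrivial element of $\Gamma_n$ sends $\infty$ into $f_n(U)$. So the nontrivial elements of all these groups avoid a fixed neighbourhood of the identity.

It follows that limits of nontrivial elements are nontrivial, and that $G$ and $\Gamma_\infty$ are discrete and torsion-free. A compact set that injects into $\mathbb D^*/G$ also injects into $\mathbb D^*/G_n$ for large $n$. Thus $G$ has coarea at most $2\pi k$, and is a lattice.

Since $f_n\to f$, we have $fGf^{-1}\subset\Gamma_\infty$ and $K\cap f(\mathbb D^*)=\emptyset$. The compact set $K\subset\mathbb C$ is $\Gamma_\infty$-invariant and supports $\mu$. If $\gamma_n\in\Gamma_n$ tends to $\gamma$, then $|\gamma_n'|^{d_n}\to|\gamma'|$ uniformly near $K$. So $\mu$ is 1-conformal for $\Gamma_\infty$.

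Lemma 5 now gives $f=\mathrm{id}$ and $\operatorname{supp}\mu=S^1$. Hence $\Gamma_\infty$ preserves $S^1$, and $S^1\subset K\subset\overline{\mathbb D}$.

*Step 3: $K=S^1$.* This is the usual consequence of an injectivity radius bound; compare [Mc, Proposition 2.4]. Suppose $\xi\in K\cap\mathbb D$. The group $\Gamma_\infty$ acts freely and properly discontinuously on $\overline{\mathbb H^3}\setminus S^1$. So a point $x$ close enough to $\xi$, on the geodesic from $1$ to $\xi$, is moved more than $\rho$ by every nontrivial element.

But $1,\xi\in K$, so $x$ is a limit of points $x_n$ in the convex hulls of the $L_{\Gamma_n}$. By Lemma 6, some nontrivial $\gamma_n\in\Gamma_n$ moves $x_n$ at most $\rho$. A subsequential limit of the $\gamma_n$ gives a contradiction.

*Step 4: a second component.* By Step 3, for large $n$ the point $0$ lies in a component $\Omega_n'$ of the domain of discontinuity. Each compact subset of $\mathbb D$ eventually lies in $\Omega_n'$. Since $h_n(0)\to g(0)\in\mathbb D$, the element $h_n$ preserves $\Omega_n'$ for large $n$. By (3), $\Omega_n'=\Omega_n$.

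The maps $f_n^{-1}$ are therefore eventually defined on each compact subset of $\mathbb D$. By Montel's theorem, a subsequence converges to a holomorphic map $\psi:\mathbb D\to\overline{\mathbb D^*}$. It commutes with $G$, because $f=\mathrm{id}$.

If $\psi(0)\in\mathbb D^*$, then $0=f_n(f_n^{-1}(0))\to\psi(0)$, which is absurd. So $\psi(0)\in S^1$, and $\psi$ is constant by the open mapping theorem. Then the lattice $G$ fixes a point of $S^1$, which is impossible. ∎

## 7. Proof of the theorem

For part 1, Proposition 3 reduces us to manifolds with incompressible boundary. If $\chi(\partial M)<0$, apply Proposition 4 and Theorem 8. The ball and the thickened torus are books, and have $\Lambda=1$ by (A).

In every remaining case $\partial M$ is empty or toral, and all structures have finite volume, so $\Lambda(M)=0$. Such an $M$ has no essential annulus and is not itself one of the permitted pieces, so it is not a book.

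For part 2, suppose $M$ is not a handlebody or a thickened torus. We claim that every structure $N=\mathbb H^3/\Gamma$ has $d(N)\ge1$. By (A) we may assume that $N$ is geometrically finite of infinite volume. The group $\Gamma$ is nonelementary. If $M_1$ is a thickened torus, then $\Gamma$ contains a rank-two parabolic group, whose critical exponent is $1$. Otherwise the subgroup $\pi_1M_1$ has a continuum as its limit set, by (B). This proves the claim.

Now (A) gives $\Lambda(M)=D(M)(2-D(M))$ with $D(M)\ge1$, so part 2 follows from part 1. ∎
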